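\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{\bfseries A Short Proof of the Memory Lower Bound\\
for Streaming Submodular Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Norouzi-Fard et al.\ showed that a $p$-pass algorithm approximating Submodular
Cover on a stream of $m$ elements within a factor below $m^{1/p}/(p+1)$ needs
$\Omega(m^{1/p}/(p(p+1)^2))$ memory. Their proof rests on a communication lower
bound for multi-player pointer jumping. We give a short proof that assumes no
communication lower bound and uses only the subadditivity of entropy. It also
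yields a stronger statement: for every $p$, every factor below $m/2$ requires
$\Omega(m/p)$ bits. For completeness, we include the analysis of their
single-pass bicriteria algorithm.
\end{abstract}

\section{Introduction}

In the \emph{Streaming Submodular Cover} (SSC) problem, elements arrive one at a
time, and the task is to reach a prescribed value of a monotone submodular
utility with as few of them as possible. Norouzi-Fard, Bazzi, El Halabi,
Bogunovic, Hsieh and Cevher~\cite{NBE16} introduced the problem and proved two
results about it. Reaching the full utility is hard in small memory, even when
the solution may be far larger than optimal. Reaching a $(1-\eps)$ fraction of
it is possible in one pass, with their algorithm ESC-Streaming.

The analysis of the algorithm takes a paragraph, and the difficulty lies in the
hardness theorem. Its proof builds a set system on a tree of depth $p$, divides
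the sets among $p+1$ players, and then invokes the pointer-jumping lower bound
of Chakrabarti, Cormode and McGregor~\cite{CCM08}. That bound is a substantial
theorem in its own right, proved by round elimination.

\subsection{Our Contribution}

We prove the hardness theorem from first principles. There are two ingredients.

The first is an instance made of coin tosses. Each element is an event, such as
``coin $c$ shows heads'', and the utility of a set of events is the probability
of their union. If the stream contains both sides of some coin, two elements
suffice. Otherwise, for the right target utility, all $m$ elements are needed.

The second is a direct proof that a small memory cannot detect such a pair. We
draw the coins from a pool of size about $m^2$, so that two \emph{independent}
halves of the stream usually share no coin. We then show that planting a shared
coin cannot much reduce the probability of any large rectangle of inputs
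(Lemma~\ref{lem:rect}). This takes one application of the subadditivity of
entropy and one sum of two squares.

The argument has no tree and no induction on rounds. The number of passes enters
only when we count memory states, which is why the bound improves to
$\Omega(m/p)$. We claim no simplification of the analysis of ESC-Streaming. We
reproduce it so that both results of~\cite{NBE16} are proved here.

\subsection{Related work}

\paragraph{Streaming set cover.}
Chakrabarti and Wirth~\cite{CW16} used pointer jumping to prove multi-pass lower
bounds for set cover before~\cite{NBE16}. Assadi and Sundaresan~\cite{AS26}
recently obtained a nearly optimal trade-off between space, passes and
approximation, by a reduction from pointer chasing. Our construction is closest
to that of Nisan~\cite{Nis02}, who reduced set disjointness to set cover by
hiding a pair of complementary sets. This idea goes back to Lund and
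Yannakakis~\cite{LY94}, and our coins are its fully independent version. Each of
the reductions in \cite{NBE16,CW16,AS26,Nis02} ends with an appeal to a separate
communication lower bound.

\paragraph{Set disjointness.}
The two-party problem that we use is called \emph{exists-equal}. Its linear
lower bound is known: it follows from the disjointness bound
\cite{KS92,Raz92}, and Sa\u{g}lam and Tardos~\cite{ST13} determined the
complexity for every number of rounds. Working with independent sets of size
about $\sqrt N$ in a universe of size $N$ is the idea of Babai, Frankl and
Simon~\cite{BFS86}. Their $\Omega(\sqrt N)$ bound is weak in terms of the
universe, but it is linear in the size of the sets, which is what a stream
measures. Comparing the weights of a rectangle with and without a planted
intersection is the method of Razborov~\cite{Raz92}, and splitting entropy over
coordinates is standard \cite{Raz92,BJKS04}. Ko~\cite[Lemma~3.7]{Ko26} proves a
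closely related bound on the probability that two independent high-entropy
vectors agree somewhere, by conditioning on prefixes and applying the
inequalities of Markov and Pinsker. Lemma~\ref{lem:rect} is a streamlined member
of this family. Since independence and planting are used together, it needs only
the one-coordinate marginals of the rectangle.

\section{Problem Statement}

\paragraph{Preliminaries.}
Write $[n]=\{1,\dots,n\}$. For a set function $f$, let
$\Delta(e\mid S)=f(S\cup\{e\})-f(S)$. All utilities below are \emph{normalized}
($f(\emptyset)=0$), \emph{monotone} ($\Delta\ge0$) and \emph{submodular}
($\Delta(e\mid S)\ge\Delta(e\mid T)$ for $S\subseteq T$). An instance consists
of a set $V$ of $m$ elements and a target $Q$ with $0<Q\le f(V)$. Its optimum is
\[
  k^*=\min\{|S| : S\subseteq V,\ f(S)\ge Q\}.
\]

We use two textbook facts about Shannon entropy, measured with natural
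logarithms and with $0\ln0=0$. The entropy of a random vector is at most the sum
of the entropies of its coordinates. A distribution on $N$ points has entropy at
most $\ln N$, with equality if it is uniform.

\paragraph{Streaming Submodular Cover (SSC).}
The utility $f$ is defined on a pool of possible elements, and the stream lists
a subset $V$ of this pool. The same convention is used in the lower bound
of~\cite{NBE16}, where the pool consists of subsets of a universe. A randomized
algorithm reads the stream $p$ times, keeps $s$ bits of memory, and produces its
answer from its final memory state. For the lower bound, we let it know $f$, $Q$
and $m$, and we do not charge for computation or random bits. We ask only for an
estimate of $k^*$. An algorithm that finds an approximate cover gives such an
estimate, namely the size of that cover.

\section{The bicriteria streaming algorithm}

\paragraph{ESC-Streaming~\cite{NBE16}.}
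Fix a budget $M\ge2$ that is a power of two. For $0\le j\le\log_2(M/2)$, the
algorithm maintains a set $S_j$, initially empty. An arriving element $e$ joins
every $S_j$ for which
\[
  |S_j|<2^j \qquad\text{and}\qquad \Delta(e\mid S_j)\ge Q/2^j .
\]
Fewer than $M$ elements are stored in total. After the pass, given $\eps$, the
algorithm returns a smallest stored set of utility at least $(1-\eps)Q$.

\begin{theorem}[\cite{NBE16}]\label{thm:alg}
If $0<\eps<1$ and $2k^*/\eps\le M$, then ESC-Streaming returns a set $S$ with
$f(S)\ge(1-\eps)Q$ and $|S|\le2k^*/\eps$.
\end{theorem}

This is Theorem~4.2 of~\cite{NBE16}, with $\eps$ in place of their
$1/\ln(1/\eps)$.\footnote{Their Theorem~3.1 restates the result with the
hypothesis $k^*/\eps\le M$. The factor $2$ is needed: for $f(S)=|S|$,
$Q=k^*=3$, $M=4$ and $\eps=3/4$, no element is accepted.}
The proof is in the next section.

\section{Theoretical Bounds}

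\paragraph{Lower bound.}
The theorem to be proved, Theorem~4.1 of~\cite{NBE16}, says that a $p$-pass
algorithm approximating SSC within a factor smaller than $m^{1/p}/(p+1)$, with
probability at least $2/3$, uses $\Omega(m^{1/p}/(p(p+1)^2))$ memory. We prove
the following.

\begin{theorem}\label{thm:main}
Let $p\ge1$ and $m\ge3$. Suppose that on every SSC instance with $m$ elements, a
$p$-pass algorithm outputs, with probability at least $2/3$, a number $K$ with
\[
  k^*\le K<\frac m2\,k^* .
\]
Then it uses at least $m/(51p)$ bits of memory.
\end{theorem}

This implies the original statement for all $p$ and $m$, because
\[
  \frac{m^{1/p}}{p+1}\le\frac m2
  \qquad\text{and}\qquad
  \frac mp\ge\frac{m^{1/p}}{p(p+1)^2},
\]
and because the original statement is vacuous for $m\le2$. The proof occupies
Section~\ref{sec:lb}.

\paragraph{Upper bound.}
The following is the threshold argument of~\cite{NBE16}.

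\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Choose $j$ with $k^*/\eps\le2^j<2k^*/\eps$. Since $2^j<M$, the set $S_j$ is
stored, and it has fewer than $2k^*/\eps$ elements. It remains to show that
$f(S_j)\ge(1-\eps)Q$, so assume $f(S_j)<Q$. Every accepted element added at
least $Q/2^j$, so $S_j$ never became full. Hence every other element was
rejected for having gain below $Q/2^j$, and by submodularity its gain is still
below $Q/2^j$ at the end. For an optimal set $S^*$ we get
$Q\le f(S_j\cup S^*)\le f(S_j)+k^*Q/2^j\le f(S_j)+\eps Q$.
\end{proof}

\paragraph{Remarks.}
The factor $m/2$ in Theorem~\ref{thm:main} is sharp. One pass with one bit of
memory determines whether some single element reaches $Q$. If one does, answer
$1$. Otherwise $k^*\ge2$, and the answer $m$ is within a factor $m/2$.

\section{Lower Bound}\label{sec:lb}

Section~\ref{sec:ee} shows that detecting a match between two vectors takes
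linear memory. Section~\ref{sec:red} encodes this task as an SSC instance, and
Section~\ref{sec:proof} combines the two.

\subsection{The Exists-Equal Problem}\label{sec:ee}

Let $n\ge1$ and $q=4n$. Two vectors $x,y\in[q]^n$ \emph{match} if $x_i=y_i$ for
some $i$. We consider two distributions on pairs $(x,y)$.
\begin{itemize}
\item Under $\mu$, the pair is uniform. A match has probability at most
$n/q=1/4$.
\item Under $\nu$, we choose $(i,a)\in[n]\times[q]$ uniformly, set $x_i=y_i=a$,
and choose all other entries independently and uniformly. A match is certain.
\end{itemize}
A \emph{rectangle} is a set $X\times Y$ with $X,Y\subseteq[q]^n$.

\begin{lemma}\label{lem:rect}
Every nonempty rectangle $R$ satisfies
\[
  \nu(R)\ \ge\ \mu(R)-\frac2n\,\mu(R)\ln\frac1{\mu(R)} .
\]
\end{lemma}

\begin{proof}
Let $R=X\times Y$. For $x$ uniform in $X$ and $y$ uniform in $Y$, put
\[
  u(i,a)=q\Pr[x_i=a],\qquad v(i,a)=q\Pr[y_i=a].
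\]
Let $\E$ denote the average over $(i,a)\in[n]\times[q]$, so that $\E u=\E v=1$.
By Bayes' rule, conditioning a uniform vector of $[q]^n$ on having $a$ in
position $i$ multiplies the probability of $X$ by $u(i,a)$, and that of $Y$ by
$v(i,a)$. Under $\nu$ the two vectors are independent given $(i,a)$, so
\begin{equation}\label{eq:ratio}
  \nu(R)=\mu(R)\,\E[uv].
\end{equation}

The $i$th coordinate of a uniform point of $X$ has entropy
$\ln q-\frac1q\sum_a u(i,a)\ln u(i,a)$. Subadditivity therefore gives
$\ln|X|\le n\ln q-n\,\E[u\ln u]$. Adding the same inequality for $Y$, we obtain
\begin{equation}\label{eq:entropy}
  \E[u\ln u+v\ln v]\le\frac1n\ln\frac1{\mu(R)} .
\end{equation}

To connect \eqref{eq:ratio} and \eqref{eq:entropy}, note that pointwise
\[
  0\le(\sqrt{uv}-1)^2+(\sqrt u+\sqrt v-2)^2=uv+u+v+5-4\sqrt u-4\sqrt v .
\]
The inequality $\ln t\ge1-1/t$ at $t=\sqrt u$ gives $4\sqrt u\ge4u-2u\ln u$,
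which also holds at $u=0$. The same is true for $v$. Hence
\[
  uv\ge3u+3v-5-2(u\ln u+v\ln v).
\]
Averaging and using \eqref{eq:entropy} yields
$\E[uv]\ge1-\frac2n\ln\frac1{\mu(R)}$. Now apply \eqref{eq:ratio}.
\end{proof}

\begin{lemma}\label{lem:stream}
Consider streams whose first part depends only on $x$ and whose second part
depends only on $y$. Suppose that for every $(x,y)$, a $p$-pass algorithm with
$s$ bits of memory decides whether $x$ and $y$ match, with probability at least
$2/3$. Then $s\ge n/(17p)$.
\end{lemma}

\begin{proof}
Fix the random bits. Record the memory state at the end of each part in each
pass. There are at most $2^{2ps}$ possible records, and the record determines
the answer. Each recorded state is a function of the preceding state and of just
one of $x$ and $y$. So prescribing the record imposes some conditions on $x$
alone and some on $y$ alone. The records thus partition the inputs into at most
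$2^{2ps}$ nonempty rectangles.

Let $A$ be the set of inputs on which the answer is ``no match''. Summing
Lemma~\ref{lem:rect} over the rectangles that make up $A$ gives
\[
  \nu(A)\ \ge\ \mu(A)-\frac2n\sum_R\mu(R)\ln\frac1{\mu(R)}
        \ \ge\ \mu(A)-\frac2n\cdot2ps\ln2 .
\]
Here we extended the sum to all rectangles of the partition, which makes it the
entropy of the record under $\mu$.

Now average over the random bits. The average of $\nu(A)$ is at most $1/3$, and
the average of $\mu(A)$ is at least $\frac34\cdot\frac23=\frac12$. Therefore
$4ps\ln2\ge n/6$, and $24\ln2<17$ completes the proof.
\end{proof}

\subsection{Reduction to Submodular Cover}\label{sec:red}

Let $m\ge3$ and $n=\lfloor m/2\rfloor$. Toss an independent fair coin for each
label $c\in([n]\times[q])\cup\{0\}$. Let $H_c$ and $T_c$ be the events that coin
$c$ shows heads and tails, respectively. These events form the pool of elements.
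Define
\[
  f(S)=\Pr\Big[\bigcup_{E\in S}E\Big],\qquad Q=1-2^{-m}.
\]
The gain $\Delta(E\mid S)$ is the probability that $E$ occurs and no event of
$S$ does. It is nonnegative and can only decrease as $S$ grows. So $f$ is
normalized, monotone and submodular. Neither $f$ nor $Q$ depends on $x$ or $y$.

Given $x,y\in[q]^n$, the stream is
\[
  \underbrace{H_{(1,x_1)},\dots,H_{(n,x_n)}}_{\text{first part}},\quad
  \underbrace{T_{(1,y_1)},\dots,T_{(n,y_n)}}_{\text{second part}},
\]
with $H_0$ appended to the second part if $m$ is odd. It has exactly $m$
elements.

\begin{claim}\label{clm:gap}
If $x$ and $y$ match, then $k^*=2$. Otherwise $k^*=m$.
\end{claim}

\begin{proof}
A match puts two complementary events in the stream. Together they have utility
$1$, while a single event has utility $1/2<Q$. Without a match, the $m$ events
concern different coins. Then $f(S)=1-2^{-|S|}$ for every subset $S$ of the
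stream, and this reaches $Q$ exactly when $|S|=m$.
\end{proof}

\subsection{Lower bound for the Submodular Cover Problem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the algorithm on the stream above. By Claim~\ref{clm:gap}, a correct
estimate satisfies $K<m$ if $x$ and $y$ match, and $K\ge m$ if they do not.
Lemma~\ref{lem:stream} now gives $s\ge n/(17p)\ge m/(51p)$.
\end{proof}

\paragraph{Remark (small universes).}
The elements above have $O(\log m)$-bit names, but the underlying probability
space is exponentially large. The theorem of~\cite{NBE16} places no restriction
on the utility. Still, their hard instances are set cover instances on a
universe of polynomial size, and Lemma~\ref{lem:stream} gives their bound for
that class as well.

For $n\ge1$ and $\ell=m-2n\ge1$, consider the following $m$ subsets of
$[n]\times[q]\times[\ell]$, where $i\in[n]$ and $j\in[\ell]$:
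\[
  A_i=\{i\}\times([q]\setminus\{x_i\})\times[\ell],\quad
  B_i=\{i\}\times([q]\setminus\{y_i\})\times[\ell],\quad
  C_j=[n]\times[q]\times\{j\}.
\]
Add to each $A_i$ and each $B_i$ a new point of its own, so that every cover of
the enlarged universe uses these $2n$ sets. Stream the $A_i$ first. Without a
match, the $A_i$ and $B_i$ already form a cover, and $k^*=2n$. If $x_i=y_i$,
then $(i,x_i,j)$ lies only in $C_j$, and $k^*=m$. So every factor below $m/(2n)$
requires $n/(17p)$ bits.

For $p\ge2$ and $m\ge5$, take $n=\lfloor\sqrt m\rfloor$. Every factor below
$\sqrt m/2$ then requires $\Omega(\sqrt m/p)$ bits, which implies the original
bound. For $p=1$, take $n=m$ and $\ell=m-2$ instead, and replace the $A_i$ by
their union and the $B_i$ by their union. The stream again has $m$ sets, two of
which now have long descriptions. The optimum is $2$ or $m$, so every factor
below $m/2$ requires $\Omega(m)$ bits. In both cases the universe has $O(m^3)$
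points.

\section{Conclusion}

The hardness of streaming submodular cover comes down to detecting one
complementary pair among otherwise independent events, and a single entropy
inequality shows that this takes $\Omega(m/p)$ bits. In particular, for general
utilities, no constant number of passes brings the approximation factor below
$m/2$ in sublinear memory. The bicriteria relaxation of~\cite{NBE16} therefore
cannot be avoided by reading the stream a few more times.

\end{document}
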